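\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\bO{\overline{\Omega}}
\def\dO{\pa\Omega}
\def\d{\,{\rm d}}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\BB{\mathfrak B}
\def\one{\mathbf 1}
\def\dif{{\rm diff}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of the fractional diffusion limits of a kinetic equation in a bounded domain with arbitrary wall laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
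\maketitle

\begin{abstract}
We classify the fractional diffusion limits of the linear Boltzmann equation with a heavy-tailed equilibrium in a bounded domain. The wall may scatter particles according to any law that conserves mass and preserves the equilibrium. Solutions always converge strongly along subsequences, and the possible limits are exactly the fractional heat equations generated by \emph{generalized billiards}, that is, by shift-invariant measures on chains of chords with one prescribed marginal. The limits produced by a fixed wall are exactly those of the dilation-invariant generalized billiards. As applications, we give a necessary and sufficient condition on the wall for convergence to the Neumann problem of Cesbron, Mellet and Puel, and we show that no wall produces the regional fractional Laplacian or the Neumann problem of Dipierro, Ros-Oton and Valdinoci.
\end{abstract}

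\tableofcontents

\section{Introduction}

This paper determines which fractional diffusion equations in a bounded domain are limits of a kinetic equation with a reflecting wall. The kinetic model is the linear Boltzmann equation, written in the anomalous diffusion scaling:
\begin{equation}\label{eq:kin}
\left\{\begin{aligned}
&\eps^{2s}\pa_t f^\eps+\eps\, v\cdot\na_x f^\eps=Q(f^\eps)&&\mbox{in }(0,\infty)\times\Omega\times\RR^N,\\
&f^\eps(0,x,v)=f_{in}(x,v)&&\mbox{in }\Omega\times\RR^N,
\end{aligned}\right.
\end{equation}
where $\eps\in(0,1]$ is the Knudsen number and
$$Q(f)(v)=\int_{\RR^N}\sigma(v,v')\big[F(v)f(v')-F(v')f(v)\big]\d v'.$$
The equilibrium $F$ is positive, bounded and even, and
\begin{equation}\label{eq:F}
\int_{\RR^N}F(v)\d v=1,\qquad \lim_{|v|\to\infty}|v|^{N+2s}F(v)=\gamma>0,\qquad s\in(1/2,1).
\end{equation}
The cross section and the collision frequency $\nu(v)=\int\sigma(v,v')F(v')\d v'$ satisfy
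$$0<\sigma_0\le\sigma(v,v')=\sigma(v',v)=\sigma(-v,-v')\le\sigma_1,\qquad \lim_{|v|\to\infty}\nu(v)=\nu_0 .$$
The domain $\Omega\subset\RR^N$, $N\ge2$, is bounded and of class $C^{1,\alpha}$ with $s-\frac12<\alpha\le1$. It need not be convex. We write $n$ for its outward normal and $\Sigma_\pm=\{(x,v)\in\dO\times\RR^N\,;\,\pm v\cdot n(x)>0\}$.

At the boundary we allow a general scattering kernel, as in \cite{Cer}. A {\bf wall law} is a measurable family of probability measures $R_x(v,\d v')$ on $\{v'\cdot n(x)<0\}$, indexed by $(x,v)\in\Sigma_+$, such that
\begin{equation}\label{eq:wall}
\int_{v\cdot n>0}R_x(v,\d v')\,F(v)\,|v\cdot n|\d v=F(v')\,|v'\cdot n|\d v'\qquad\mbox{for a.e. }x\in\dO .
\end{equation}
The corresponding boundary condition is
\begin{equation}\label{eq:BC}
f^\eps(t,x,v')\,|v'\cdot n|\d v'=\int_{v\cdot n>0}R_x(v,\d v')\,f^\eps(t,x,v)\,|v\cdot n|\d v\qquad\mbox{on }\Sigma_-.
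\end{equation}
Thus the wall conserves mass and $F$ is a solution. We assume nothing else. The law is \emph{reciprocal} if the measure $R_x(v,\d v')F(v)|v\cdot n|\d v$ is invariant under $(v,v')\mapsto(-v',-v)$. Diffusive reflection ($v'$ independent of $v$) and bounce-back ($v'=-v$) are wall laws. So are specular reflection and Maxwell's law when $F$ is radial.

\medskip

In the whole space, $f^\eps$ converges to $\rho F$, where $\rho$ solves the fractional heat equation of order $s$ \cite{MMM,Mel}. In a domain, there are many candidates for the corresponding Neumann problem; see \cite{BCGJ}. Two of the most studied are the regional fractional Laplacian \cite{BBC}, whose jump kernel is $|x-y|^{-N-2s}$ on $\Omega\times\Omega$, and the problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. The latter is equivalent \cite{Aba,AFR} to a problem in $\Omega$ with jump kernel $|x-y|^{-N-2s}+\mathsf k_\Omega(x,y)$, where
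\begin{equation}\label{eq:DRV}
\mathsf k_\Omega(x,y)=\int_{\RR^N\setminus\Omega}\frac{|x-z|^{-N-2s}\,|y-z|^{-N-2s}}{\int_\Omega|z-z'|^{-N-2s}\d z'}\d z .
\end{equation}
Kinetic theory offers a way of choosing among the candidates, since \eqref{eq:BC} has a direct physical meaning.

\medskip

This program has so far been carried out one wall at a time. Cesbron \cite{Ces18} treated specular reflection for a fractional Fokker--Planck model, in a half-space and in a ball. Cesbron, Mellet and Puel \cite{CMP1} treated diffusive reflection in a half-space and found a different operator, with bilinear form
\begin{equation}\label{eq:CMP}
\E_\dif(u,\psi)=\kappa\,\Gamma(2s-1)\iint_{[x,y]\subset\Omega}\frac{(y-x)\cdot\na u(y)\;(y-x)\cdot\na\psi(x)}{|x-y|^{N+2s}}\d x\d y,
\end{equation}
where $\kappa=\gamma\nu_0^{1-2s}$. (The restriction $[x,y]\subset\Omega$ is void in a convex domain.) They obtained convergence of the whole family in an interval in \cite{CMP2}, and Cesbron \cite{Ces20} treated Maxwell's law in a half-space. B\'ethencourt and Fournier \cite{BF} proved convergence for diffusive walls in smooth strongly convex domains, by excursion theory. Their result covers all $s\in(0,1)$ and re-emission laws that violate \eqref{eq:wall}, but the re-emitted velocity is always independent of the incoming one. For Maxwell's law in bounded domains, Herda, Pegon and Tristani \cite{HPT} proved decay to equilibrium uniformly in $\eps$, without identifying the limit.

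\medskip

These works show that the limit depends on the wall. We describe this dependence for all wall laws at once, and we find its exact range.

\subsection{Main results and outline of the paper}

A \emph{chord} is a maximal open segment contained in $\Omega$. It is determined by its initial point $p\in\dO$ and its direction $\theta$, with $\theta\cdot n(p)<0$. We denote its length by $\ell$ and its final point by $q=p+\ell\theta$, and we set $\d\Lambda=|\theta\cdot n(p)|\d\theta\d S(p)$. A crossing of the chord is a triple $c=(p,q,\tau)$, where $\tau$ is its duration measured in mean free times. The tail of $F$ induces on crossings the measure
\begin{equation}\label{eq:mu0}
\d\mu_0=\kappa\,\ell^{1-2s}\,\tau^{2s-2}\d\tau\d\Lambda,\qquad 0<\tau<\infty .
\end{equation}
Let $X$ be the set of sequences $\omega=(p_i,\tau_i)_{i\in\ZZ}$ in $\dO\times(0,\infty]$ with at least one finite $\tau_i$, and write $c_i=(p_i,p_{i+1},\tau_i)$. The value $\tau_i=\infty$ represents a particle too slow to leave the wall on the macroscopic scale.

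\begin{definition}\label{def:GB}
A \emph{generalized billiard} is a shift-invariant Borel measure $P$ on $X$ such that the law of $c_0$ on $\{\tau_0<\infty\}$ is $\mu_0$. The set of generalized billiards is denoted by $\BB$.

For $\lambda>0$, let $P^{(\lambda)}\in\BB$ be $\lambda^{2s-1}$ times the image of $P$ under $(p_i,\tau_i)\mapsto(p_i,\lambda\tau_i)$. We call $P$ \emph{homogeneous} if $P^{(\lambda)}=P$ for all $\lambda$.
\end{definition}

Here and below, ``law'' means image measure; the total mass may be infinite. The name is chosen by analogy with Brenier's generalized incompressible flows \cite{Bre}.

Consider a free flight that starts at time $a$ before the end of $c_{-1}$, crosses $c_0,\dots,c_{k-1}$ completely, and stops at time $b$ after the beginning of $c_k$. With the convention $1/\infty=0$, its endpoints are
$$x=p_0+\frac{a}{\tau_{-1}}(p_{-1}-p_0),\qquad y=p_k+\frac{b}{\tau_k}(p_{k+1}-p_k).$$
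We define a measure $J_P$ on such flights, and in particular on pairs $(x,y)\in\bO\times\bO$, by
\begin{equation}\label{eq:J}
\int G\d J_P=\sum_{k\ge0}\int P(\d\omega)\int_0^{\tau_{-1}}\!\!\int_0^{\tau_k}e^{-(a+\tau_0+\dots+\tau_{k-1}+b)}\,G\d b\d a .
\end{equation}
For $u,\psi\in C^\infty(\bO)$ we set
\begin{align}
\E_0(u,\psi)&=\frac{\kappa\,\Gamma(2s+1)}2\iint_{[x,y]\subset\Omega}\frac{(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{N+2s}}\d x\d y,\nonumber\\
\E_P(u,\psi)&=\E_0(u,\psi)+\int u(x)\big(\psi(x)-\psi(y)\big)\d J_P .\label{eq:EP}
\end{align}
Proposition \ref{prop:form} shows that $\E_P$ extends to a closed sectorial form with domain $H^s(\Omega)$. Let $A_P$ be the associated operator in $L^2(\Omega)$. Then $\rho(t)=e^{-tA_P}\rho_{in}$ is the unique variational solution of
\begin{equation}\label{eq:limit}
\frac{\d}{\d t}\int_\Omega\rho\,\psi\d x+\E_P(\rho,\psi)=0\quad\mbox{for all }\psi\in H^s(\Omega),\qquad\rho(0)=\rho_{in}.
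\end{equation}

Let $\eps\to0$ along a sequence or continuously, and let $R^\eps$ be wall laws. We say that $(\eps,R^\eps)$ {\bf converges to} an operator $A$ if, for every $f_{in}\in L^2_{F^{-1}}=L^2(\Omega\times\RR^N;F^{-1}\d x\d v)$, the solution of \eqref{eq:kin}, \eqref{eq:BC} with $R=R^\eps$ (see Section \ref{sec:exist}) satisfies
$$f^\eps(t)\longrightarrow\big(e^{-tA}\rho_{in}\big)F\quad\mbox{strongly in }L^2_{F^{-1}},\qquad\rho_{in}=\int_{\RR^N} f_{in}\d v,$$
uniformly for $t$ in compact subsets of $(0,\infty)$. Our first result is the following.

\begin{theorem}\label{thm:conv}
Let $\eps_j\to0$ and let $R_j$ be arbitrary wall laws. Then there exists $P\in\BB$ such that a subsequence of $(\eps_j,R_j)$ converges to $A_P$.
\end{theorem}

The converse also holds, and together they give the classification.

\begin{theorem}\label{thm:class}
\begin{enumerate}[(i)]
\item An operator is the limit of $(\eps,R^\eps)$ as $\eps\to0$ for some family of wall laws if and only if it equals $A_P$ for some $P\in\BB$.
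\item An operator is the limit of $(\eps,R)$ as $\eps\to0$ for some \emph{fixed} wall law $R$ if and only if it equals $A_P$ for some \emph{homogeneous} $P\in\BB$.
\item In both cases the walls can be chosen deterministic and invertible. They can be chosen reciprocal if and only if $A_P$ is self-adjoint.
\end{enumerate}
\end{theorem}

Some comments on these statements are in order.
\begin{enumerate}
\item A wall law has no memory, whereas in a generalized billiard each chord may depend on all the previous ones. Nevertheless, every generalized billiard is attained.
\item The constraints in Definition \ref{def:GB} are linear and $P\mapsto\E_P$ is affine. Hence the limiting forms make up a convex set, in case (i) as well as in case (ii). They all have the domain $H^s(\Omega)$, with uniformly equivalent norms.
\item In Theorem \ref{thm:conv}, $P$ is any limit point of the rescaled chains of chords. Extraction cannot be avoided, even for a fixed wall (Remark \ref{rem:nolimit}). For the classical laws, including Maxwell's law with any measurable accommodation coefficient, the whole family converges and $P$ is explicit (Proposition \ref{prop:markov}).
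\item By Theorem \ref{thm:conv}, replacing strong convergence by weak convergence does not enlarge the set of limits.
\end{enumerate}

The classification lets us decide whether a given Neumann problem has a kinetic origin. Let
$$\mathcal F_R(V)=\int_{\dO}\int_{v\cdot n>0,\ |v|>V}R_x\big(v,\{|v'|>V\}\big)F(v)\,|v\cdot n|\d v\d S(x)$$
be the equilibrium flux of particles that are faster than $V$ both before and after reflection. It is always $O(V^{1-2s})$. Let $A_\dif$ be the operator associated with \eqref{eq:CMP}.

\begin{theorem}\label{thm:which}
\begin{enumerate}[(i)]
\item For a fixed wall law $R$, the family $(\eps,R)$ converges to $A_\dif$ if and only if $\mathcal F_R(V)=o(V^{1-2s})$ as $V\to\infty$.
\item No sequence $(\eps_j,R_j)$ with $\eps_j\to0$ converges to a positive multiple of the regional fractional Laplacian, or of the operator of Dipierro, Ros-Oton and Valdinoci.
\end{enumerate}
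\end{theorem}

Thus the equation found in \cite{CMP1} is the limit precisely for the walls that slow down fast particles. We do not treat $s\le1/2$ or walls that violate \eqref{eq:wall}, and we leave open whether the spectral power of the Neumann Laplacian is a limit.

\medskip

{\bf Outline of the paper.} The introduction ends with a sketch of the argument. Section \ref{sec:pre} constructs the kinetic solutions and studies the forms $\E_P$. Theorems \ref{thm:conv}, \ref{thm:class} and \ref{thm:which} are proved in Sections \ref{sec:conv}, \ref{sec:class} and \ref{sec:which} respectively.

\subsection{Idea of the proof}

We use the auxiliary test function of \cite{Mel,CMP1}, which solves $\nu\phi^\eps-\eps v\cdot\na_x\phi^\eps=\nu\psi$ with the adjoint boundary condition. It is the expected value of $\psi$ at the end of a free flight. We never estimate it pointwise, and we impose no boundary condition on $\psi$. Instead we split the flights into those that touch the wall and those that do not. The second kind does not depend on $R$, and it gives compactness of the densities. The first kind gives the term
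$$\int\rho^\eps(x)\big(\psi(x)-\psi(y)\big)\d J_{P_\eps},$$
where $P_\eps$ is the rescaled law of the chain of chords.

The main difficulty is that $J_{P_\eps}$ concentrates near $\dO$ in a way chosen by the wall. The slow particles carry a flux of order $\eps^{1-2s}$, and the wall may accelerate any part of it of order one. It could try to select exactly the particles coming from places where $\rho^\eps$ is far from its limit. We show that this is impossible. By \eqref{eq:wall}, the starting points $x$ obey a Frostman bound with exponent
\begin{equation}\label{eq:beta}
\beta=\frac{N(N-1)}{N-1+2s}=N-2s+\frac{2s(2s-1)}{N-1+2s}>N-2s,
\end{equation}
which is subcritical for $H^s$. Scales smaller than $\eps$ require an additional argument, based on the fact that particles move along segments.

For the converse, we use that changing the speed of a particle does not change its chord. The fine digits of the speed can therefore store the whole past and future of a trajectory, without affecting the limit. This turns a generalized billiard into a deterministic wall. A related phenomenon, the approximation of random reflections by deterministic mirrors, was studied in \cite{ABS}.

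\section{Preliminary results}\label{sec:pre}

The constants $c,C>0$ depend only on $\Omega$, $F$ and $\sigma$, and never on $\eps$, $R$ or $P$. We use Santal\'o's formula throughout: the map $(p,v,t)\mapsto(p+tv,v)$, with $(p,v)\in\Sigma_-$ and $0<t<\ell/|v|$, sends $|v\cdot n|\d S\d v\d t$ to $\d x\d v$. Moreover, $(p,v)\mapsto(q,v)$ is a bijection from $\Sigma_-$ to $\Sigma_+$, up to null sets, which preserves $|v\cdot n|\d S\d v$.

\subsection{Construction of solutions and entropy inequality}\label{sec:exist}

We work with $h=f/F$ in $H=L^2(\Omega\times\RR^N;F\d x\d v)$. The orthogonal projection of $H$ onto $L^2(\Omega)$ is $\Pi h=\int hF\d v$. The collision operator becomes the bounded self-adjoint operator
$$Lh=L^+h-\nu h,\qquad L^+h(v)=\int\sigma(v,v')h(v')F(v')\d v',$$
and
\begin{equation}\label{eq:gap}
-\la Lh,h\ra=\frac12\iiint\sigma\,|h(v)-h(v')|^2F(v)F(v')\d v\d v'\d x\ge\sigma_0\|h-\Pi h\|^2 .
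\end{equation}

A wall law defines a Markov chain on $\Sigma_-$, in which $(p,v)$ is followed by $(q,v')$ with $v'$ drawn from $R_q(v,\cdot)$. By \eqref{eq:wall}, the finite measure
$$\d\mu_F=F(v)\,|v\cdot n|\d v\d S$$
is invariant. Let $\mathbf M$ be the law of the two-sided stationary chain $(p_i,v_i)_{i\in\ZZ}$ with marginal $\mu_F$. By Poincar\'e recurrence, the sum of the travel times $\ell_i/|v_i|$ is infinite in both directions. Running through the chords therefore defines a Markov process $(X_t,V_t)$, which preserves $F\d x\d v$ by Santal\'o's formula.

The conditional expectations of $h(X_{-t},V_{-t})$ and $h(X_t,V_t)$ given $(X_0,V_0)$ define two mutually adjoint Markov contraction semigroups on $H$. Call their generators $B$ and $B^*$. A particle starting in a compact subset of $\Omega\times\RR^N$ does not meet the wall for a short time. Hence both semigroups are strongly continuous, and $B\vphi=-B^*\vphi=-v\cdot\na_x\vphi$ for $\vphi\in C_c^\infty(\Omega\times\RR^N)$. In particular $Bh=-v\cdot\na_xh$ in the sense of distributions for all $h\in D(B)$. The operator $B$ is free transport with the boundary condition \eqref{eq:BC}.

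By the solution of \eqref{eq:kin}, \eqref{eq:BC} we mean the usual one built from these characteristics:
$$f^\eps(t)=F\,e^{t\A_\eps}(f_{in}/F),\qquad\A_\eps=\eps^{-2s}(\eps B+L).$$
The semigroup $e^{t\A_\eps}$ is Markov and contractive on $H$.

\begin{lemma}\label{lem:apriori}
Let $|g|\le1$, $h^\eps=(1-\A_\eps)^{-1}g$ and $\rho^\eps=\Pi h^\eps$. Then $|h^\eps|\le1$ and
$$\|h^\eps-\rho^\eps\|+\|\eps v\cdot\na_xh^\eps\|\le C\eps^s .$$
\end{lemma}
\begin{proof}
The first bound holds because the semigroup is Markov. Since $B$ is dissipative, \eqref{eq:gap} gives $\sigma_0\eps^{-2s}\|h^\eps-\rho^\eps\|^2\le\la g,h^\eps\ra\le C$. Finally, $\eps v\cdot\na_xh^\eps=L(h^\eps-\rho^\eps)+\eps^{2s}(g-h^\eps)$.
\end{proof}

\subsection{Chords and flights}

We rescale the chain of chords as follows. Let $P_\eps$ be the image of $\eps^{1-2s}\mathbf M$ under
\begin{equation}\label{eq:Peps}
(p_i,v_i)_i\longmapsto(p_i,\tau_i)_i,\qquad\tau_i=\frac{\nu(v_i)\,\ell_i}{\eps|v_i|}.
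\end{equation}
It is a shift-invariant measure on $X$, and we define $J_{P_\eps}$ by \eqref{eq:J}. The law $\mu_\eps$ of $c_0$ under $P_\eps$ does not depend on the wall. Since $F$ and $\nu$ are even, $\mu_\eps$ and $\mu_0$ are invariant under the reversal $(p,q,\tau)\mapsto(q,p,\tau)$. We set
$$W(c)=\min(1,\ell/\tau)+e^{-\tau},\qquad W(c)=0\ \mbox{ if }\tau=\infty .$$

\begin{lemma}\label{lem:chord}
Let $\mu=\mu_\eps$ with $0\le\eps\le1$. For Borel sets $A\subset\dO$ and $T>0$,
\begin{gather}
\mu\{p\in A,\ \tau\le T\}\le C\,T^{2s-1}S(A),\label{eq:c1}\\
\int_{\{p\in A\}}W\d\mu\le C\,S(A),\qquad\int_{\{\tau>T\}}W\d\mu\le C\,T^{2s-2}.\label{eq:c2}
\end{gather}
Moreover, $\mu_\eps\to\mu_0$ vaguely on $\dO\times\dO\times[0,\infty)$.
\end{lemma}
\begin{proof}
The regularity of $\Omega$ gives
\begin{equation}\label{eq:C1a}
|(q-p)\cdot n(p)|\le C|q-p|^{1+\alpha}\qquad\mbox{for all }p,q\in\dO .
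\end{equation}
Hence $\ell\ge c|\theta\cdot n(p)|^{1/\alpha}$. Since $(2s-1)/\alpha<2$, we obtain
\begin{equation}\label{eq:short}
\sup_{p\in\dO}\int_{\theta\cdot n<0}\ell^{1-2s}\,|\theta\cdot n(p)|\d\theta<\infty .
\end{equation}
Write $\eps v=r\theta$. Then $\eps^{1-2s}\mu_F$ becomes $\eps^{-N-2s}F(r\theta/\eps)r^N\d r\d\Lambda$. This density is at most $Cr^{-2s}$ and converges to $\gamma r^{-2s}$. Also $\tau=\nu(r\theta/\eps)\ell/r$ lies between $\sigma_0\ell/r$ and $\sigma_1\ell/r$, and converges to $\nu_0\ell/r$. The image of $\gamma r^{-2s}\d r\d\Lambda$ under $\tau=\nu_0\ell/r$ is $\mu_0$.

The condition $\tau\le T$ implies $r\ge\sigma_0\ell/T$, so \eqref{eq:c1} follows from \eqref{eq:short}. The same domination gives the vague convergence. In \eqref{eq:c2}, the term $e^{-\tau}$ is controlled by \eqref{eq:c1}. For the other term, use $\min(1,\ell/\tau)\le C\min(1,r)$ and note that $\tau>T$ implies $r\le C/T$.
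\end{proof}

For a flight in \eqref{eq:J}, we write $p=p_0$ and $q=p_k$ for its first and last points on the wall. The next lemma says that each piece of a flight has a law that does not depend on the wall.

\begin{lemma}\label{lem:flight}
Let $P\in\BB$ and $\mu=\mu_0$, or let $P=P_\eps$ and $\mu=\mu_\eps$.
\begin{enumerate}[(a)]
\item Under $J_P$, the law of $(x,p)$ on $\{\tau_{-1}<\infty\}$ and the law of $(y,q)$ on $\{\tau_k<\infty\}$ are both equal to the measure $K$ given by
$$\int G\d K=\int\mu(\d c)\int_0^\tau e^{-a}\,G\Big(p+\frac a\tau(q-p),\,p\Big)\d a .$$
On the complementary events we have $x=p$ and $y=q$ respectively.
\item For $G\ge0$, we have $\int\sum_{i=0}^{k-1}G(c_i)\d J_P=\int G\,e^{-\tau}\d\mu$. In particular, the laws of $p$ and of $q$ on $\{k\ge1\}$ are at most $C\d S$.
\item We have $\int|x-y|\d J_P\le C$, and $\int(\vphi(x)-\vphi(y))\d J_P=0$ for Lipschitz $\vphi$.
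\item If $\mu=\mu_0$, then, with $x=p+t\theta$ and $0<t<\ell$,
\begin{equation}\label{eq:K}
\d K=\kappa\,\Gamma(2s)\,t^{-2s}\d t\d\Lambda=\kappa\,\Gamma(2s)\frac{|(x-p)\cdot n(p)|}{|x-p|^{N+2s}}\one_{(p,x]\subset\Omega}\d x\d S(p).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau_0+\dots+\tau_{i-1}\le T$, at least half of the terms are at most $2T/i$. By shift invariance, this event has measure at most $2\mu\{\tau\le2T/i\}$, which tends to $0$ as $i\to\infty$. So $\sum_{i\ge0}\tau_i=\infty$ almost everywhere, and by telescoping
\begin{equation}\label{eq:tele}
\sum_{k\ge0}e^{-(\tau_0+\dots+\tau_{k-1})}\int_0^{\tau_k}e^{-b}\d b=1 .
\end{equation}
The same identity holds for the sequence read backwards.

To find the law of one piece of the flight, shift each term of \eqref{eq:J} so that the chord carrying this piece has index $0$. By \eqref{eq:tele}, the sum over the possible continuations equals $1$, and so does the sum over the possible pasts. What remains is the weight $e^{-a}\d a$ for the first piece, $e^{-b}\d b$ for the last piece, and $e^{-\tau}$ for a chord crossed completely. With the reversal invariance of $\mu$ and \eqref{eq:c2}, this proves (a) and (b).

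For (c), we write
$$\vphi(x)-\vphi(y)=[\vphi(x)-\vphi(p)]+\sum_{i<k}[\vphi(p_i)-\vphi(p_{i+1})]-[\vphi(y)-\vphi(q)].$$
By (a) and (b), the absolute value of each of the three terms has integral at most $C\,{\rm Lip}(\vphi)\int W\d\mu$. The integrals of the first and the last terms cancel by (a). The middle one vanishes by (b) and reversal invariance.

For (d), put $a=t\tau/\ell$ in (a) and integrate in $\tau$, using \eqref{eq:mu0}.
\end{proof}

\subsection{Properties of the limiting operators}

\begin{proposition}\label{prop:form}
For $P\in\BB$, the form $\E_P$ extends continuously to $H^s(\Omega)\times H^s(\Omega)$, and
$$|\E_P(u,\psi)|\le C\|u\|_{H^s}\|\psi\|_{H^s},\qquad\E_P(u,u)\ge\E_0(u,u)\ge c\|u\|_{H^s}^2-C\|u\|_{L^2}^2 .$$
\end{proposition}

The lower bound is a consequence of the following lemma, which is proved right after the proposition. For $0\le\eps\le1$ we set
$$[u]_\eps^2=\|u\|_{L^2}^2+\iint_{[x,y]\subset\Omega}\frac{|u(x)-u(y)|^2}{(\eps+|x-y|)^{N+2s}}\d x\d y .$$

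\begin{lemma}\label{lem:reg}
We have $\|u\|_{H^s}\le C[u]_0$. If $\eps>0$, there exists $u_\eps\in C^\infty(\bO)$ such that $\|u_\eps\|_{L^\infty}\le\|u\|_{L^\infty}$ and
$$\|u_\eps\|_{H^s}+\eps^{-s}\|u-u_\eps\|_{L^2}\le C[u]_\eps .$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:form}]
Let $u,\psi\in C^\infty(\bO)$. Lemma \ref{lem:flight}(c) with $\vphi=u^2$ gives
$$\E_P(u,u)=\E_0(u,u)+\frac12\int|u(x)-u(y)|^2\d J_P ,$$
and the lower bound follows from Lemma \ref{lem:reg}.

For the upper bound, we average a Hardy inequality over chords, in the spirit of \cite{LS}. Let $U\in C^1[0,\ell]$ and $\bar U(t)=t^{-1}\int_0^tU$. Then $t\bar U'=U-\bar U$. Since $2s>1$, the classical Hardy inequality applied to $\bar U-U(0)$ yields
$$\int_0^\ell\frac{|U(t)-U(0)|^2}{t^{2s}}\d t\le C\int_0^\ell\frac{|U-\bar U|^2}{t^{2s}}\d t\le C\int_0^\ell\!\!\int_0^t\frac{|U(t)-U(t')|^2}{(t-t')^{1+2s}}\d t'\d t .$$
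We take $U(t)=u(p+t\theta)$ and integrate against $\Lambda$. By \eqref{eq:K} and Santal\'o's formula,
$$\int|u(x)-u(p)|^2\d K\le C\,\E_0(u,u).$$
Combining this with Lemma \ref{lem:flight}(a), (b) and the trace inequality $\|u\|_{L^2(\dO)}\le C\|u\|_{H^s}$, we get
\begin{equation}\label{eq:pieces}
\int\Big[|u(x)-u(p)|^2+|u(y)-u(q)|^2+\one_{k\ge1}\big(|u(p)|^2+|u(q)|^2\big)\Big]\d J_P\le C\|u\|_{H^s}^2 .
\end{equation}
Since $p=q$ when $k=0$, it follows that $\int|u(x)-u(y)|^2\d J_P\le C\|u\|^2_{H^s}$.

By Lemma \ref{lem:flight}(a), the integrals of $u(p)(\psi(x)-\psi(p))$ and $u(q)(\psi(y)-\psi(q))$ are equal. Therefore
\begin{align*}
(\E_P-\E_0)(u,\psi)=\int\Big[&(u(x)-u(p))(\psi(x)-\psi(y))+u(p)(\psi(p)-\psi(q))\\
&+(u(p)-u(q))(\psi(q)-\psi(y))\Big]\d J_P .
\end{align*}
The last two terms vanish when $k=0$. The Cauchy--Schwarz inequality and \eqref{eq:pieces} give the upper bound, and $C^\infty(\bO)$ is dense in $H^s(\Omega)$.
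\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
By the cone property, there are $t_0>0$, a finite smooth partition of unity $(\chi_i)$ on $\bO$, and smooth probability densities $\vphi_i$ supported in $\{1\le|z|\le2\}$, with the following property: $[x,x+tz]\subset\Omega$ whenever $x\in\Omega\cap{\rm supp}\,\chi_i$, $z\in{\rm supp}\,\vphi_i$ and $0<t\le t_0$. Define
$$I_tu(x)=\sum_i\chi_i(x)\int\vphi_i(z)\,u(x+tz)\d z .$$
Then $I_tu\in C^\infty(\bO)$ and $\|I_tu\|_{L^\infty}\le\|u\|_{L^\infty}$. Since $\sum\na\chi_i=0$ in $\Omega$ and $\int\na\vphi_i=0$, both $u-I_tu$ and $t\na I_tu$ are averages, with bounded weights, of the differences $u(x+tz)-u(x)$.

Let $t_j=2^{-j}t_0$ and $d_j=\|u-I_{t_j}u\|_{L^2}+t_j\|I_{t_j}u\|_{H^1}$. We obtain
$$d_j^2\le Ct_j^2\|u\|_{L^2}^2+Ct_j^{-N}\iint_{[x,y]\subset\Omega,\ t_j\le|x-y|\le2t_j}|u(x)-u(y)|^2\d x\d y ,$$
and hence $\sum_{2^{-j}\ge\eps}t_j^{-2s}d_j^2\le C[u]_\eps^2$.

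Recall that $H^s(\Omega)=(L^2(\Omega),H^1(\Omega))_{s,2}$ (see \cite{Tar}). This means that $\|u\|_{H^s}^2$ is comparable to $\|u\|_{L^2}^2+\sum_{j\ge0}t_j^{-2s}\mathsf K(t_j,u)^2$, where $\mathsf K(t,u)=\inf_\vphi(\|u-\vphi\|_{L^2}+t\|\vphi\|_{H^1})$. As $\mathsf K(t_j,u)\le d_j$, the first claim follows.

For $\eps>0$, let $j_*$ be the largest index with $2^{-j_*}\ge\eps$, and take $u_\eps=I_{t_{j_*}}u$. Then $\mathsf K(t_j,u_\eps)\le d_j+d_{j_*}$ for $j\le j_*$, and $\mathsf K(t_j,u_\eps)\le(t_j/t_{j_*})d_{j_*}$ for $j>j_*$. Summing over $j$ proves the second claim.
\end{proof}

A closed sectorial form is determined by its operator \cite[Chapter VI]{Kato}. Thus $A_P=A_{P'}$ if and only if $\E_P=\E_{P'}$, and $A_P$ is self-adjoint if and only if $\E_P$ is symmetric.

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

Let $\overline X$ be the set of sequences in $\dO\times[0,\infty]$ with at least one finite $\tau_i$, with the product topology. It is locally compact and metrizable. Vague convergence of measures on $X$ will always mean vague convergence on $\overline X$. We prove the following more precise statement.

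\begin{proposition}\label{prop:main}
Let $\eps\to0$ along a sequence, with arbitrary wall laws $R^\eps$. Then $(P_\eps)$ is vaguely relatively compact and its limit points belong to $\BB$. If $P_\eps\to P$, then $(\eps,R^\eps)$ converges to $A_P$.
\end{proposition}

The main step is the convergence of the resolvents. We fix $g$ with $|g|\le1$, and we let $h^\eps$ and $\rho^\eps$ be as in Lemma \ref{lem:apriori}.

\subsection{Construction of the test functions}

For $\psi\in C^\infty(\bO)$, let $\phi^\eps=(\nu-\eps B^*)^{-1}(\nu\psi)$. By the Feynman--Kac formula, $\phi^\eps(x,v)$ is the expectation of $\psi(y)$, where $y$ is the end of a free flight from $(x,v)$. This flight follows the process $(X_{\eps t},V_{\eps t})$ and is stopped at rate $\nu(V_{\eps t})$.

The resolvent equation reads
$$(\nu-\eps B)h^\eps=\nu\bar h^\eps,\qquad\mbox{where }\ \nu\bar h^\eps=L^+h^\eps+\eps^{2s}(g-h^\eps).$$
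Hence $\la\nu h^\eps,\psi\ra=\la\nu\bar h^\eps,\phi^\eps\ra$. On the other hand, $\la\nu(\bar h^\eps-h^\eps),\psi\ra=\eps^{2s}\la g-h^\eps,\psi\ra$, because $L\psi=0$. We obtain the exact identity
\begin{equation}\label{eq:exact}
\int_\Omega\rho^\eps\psi\d x+\eps^{-2s}\la\nu\bar h^\eps,\psi-\phi^\eps\ra=\int_\Omega(\Pi g)\,\psi\d x .
\end{equation}

We now compute the law of $(x,y)$ when $(x,v)$ is distributed according to $\eps^{-2s}\nu F\d x\d v$. The flights that do not touch the wall contribute $\one_{[x,y]\subset\Omega}F_1^\eps(x-y)\d x\d y$, where
$$F_1^\eps(z)=\eps^{-N-2s}F_1(z/\eps),\qquad F_1(z)=\int_0^\infty\nu(z/t)^2\,e^{-t\nu(z/t)}F(z/t)\,t^{-N}\d t .$$
This kernel is even. By \eqref{eq:F} and dominated convergence,
\begin{equation}\label{eq:F1}
F_1^\eps(z)\le\frac C{|z|^{N+2s}},\qquad F_1^\eps(z)\to\frac{\kappa\,\Gamma(2s+1)}{|z|^{N+2s}},\qquad\int|z|F_1^\eps(z)\d z=C\eps^{1-2s}.
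\end{equation}
The other flights contribute exactly $J_{P_\eps}$. Indeed, let $a$ be the time needed to reach the wall from $(x,v)$, multiplied by $\nu(v)$. By Santal\'o's formula, $\eps^{-2s}\nu F\d x\d v=\eps^{1-2s}\d\mu_F\d a$, and the exponential in \eqref{eq:J} is the survival probability.

Next we replace $\bar h^\eps$ by a smooth function of $x$.

\begin{lemma}\label{lem:ueps}
There are functions $u_\eps\in C^\infty(\bO)$ and $e_\eps\ge0$ on $\Omega$ such that
$$|\bar h^\eps(x,v)-u_\eps(x)|\le e_\eps(x)\le C,\qquad\|u_\eps\|_{H^s}\le C,\qquad\|e_\eps\|_{L^2}+\|\rho^\eps-u_\eps\|_{L^2}\le C\eps^s .$$
\end{lemma}
\begin{proof}
If $[x,x+\eps tv]\subset\Omega$, then
\begin{align*}
|\rho^\eps(x+\eps tv)-\rho^\eps(x)|\le{}&|h^\eps-\rho^\eps|(x+\eps tv,v)+|h^\eps-\rho^\eps|(x,v)\\
&+\int_0^t|\eps v\cdot\na_xh^\eps|(x+\eps t'v,v)\d t' .
\end{align*}
We square this and integrate against $F(v)\d x\d v\d t$ with $0<t<1$. By Lemma \ref{lem:apriori}, the right-hand side gives at most $C\eps^{2s}$. By \eqref{eq:F}, we have $\int_0^1F(z/t)t^{-N}\d t\ge c(1+|z|)^{-N-2s}$. Therefore $[\rho^\eps]_\eps\le C$.

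Let $u_\eps$ be the function given by Lemma \ref{lem:reg} for $u=\rho^\eps$. Since $L^+h^\eps=\nu\rho^\eps+L^+(h^\eps-\rho^\eps)$, we can take
$$e_\eps(x)=C\|h^\eps(x,\cdot)-\rho^\eps(x)\|_{L^2(F\d v)}+C\eps^{2s}+|\rho^\eps(x)-u_\eps(x)|.\qedhere$$
\end{proof}

Define a measure $m_\eps$ on $\Omega$ by $m_\eps(A)=\int\one_A(x)|x-y|\d J_{P_\eps}$. From \eqref{eq:exact} we deduce
\begin{align}
\int_\Omega\rho^\eps\psi\d x&+\frac12\iint_{[x,y]\subset\Omega}(u_\eps(x)-u_\eps(y))(\psi(x)-\psi(y))F_1^\eps(x-y)\d x\d y\nonumber\\
&+\int u_\eps(x)(\psi(x)-\psi(y))\d J_{P_\eps}=\int_\Omega(\Pi g)\,\psi\d x+\mathcal R_\eps ,\label{eq:weak}
\end{align}
where, by \eqref{eq:F1} and Lemma \ref{lem:ueps},
\begin{equation}\label{eq:rest}
|\mathcal R_\eps|\le C\,{\rm Lip}(\psi)\Big(\eps^{1-s}+\int e_\eps\d m_\eps\Big).
\end{equation}

\subsection{Convergence of the billiards}

\begin{lemma}\label{lem:compact}
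\begin{enumerate}[(a)]
\item The set $\BB$ is vaguely compact. If $\eps\to0$, then $(P_\eps)$ is relatively compact and its limit points are in $\BB$.
\item Suppose that $P_j\to P\in\BB$, where each $P_j$ is in $\BB$ or is of the form $P_\eps$. If $G$ is continuous on $\bO\times\bO$ and $|G(x,y)|\le C|x-y|$, then $\int G\d J_{P_j}\to\int G\d J_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every compact subset of $\overline X$ is covered by finitely many sets $\{\tau_i<T\}$, whose measures are bounded by \eqref{eq:c1}. This gives relative compactness. A limit point is shift-invariant. The sets $\{\tau_0\le T\}$ are compact, so by Lemma \ref{lem:chord} the law of $c_0$ on $\{\tau_0<\infty\}$ under the limit point is $\mu_0$. In particular, no $\tau_i$ vanishes.

(b) By Lemma \ref{lem:flight}(b), we have $\int k\d J_{P_j}\le C$. So the terms $k\ge k_0$ in \eqref{eq:J} contribute $O(1/k_0)$, uniformly in $j$. The $k$-th term has the form $\int\Psi_k\d P_j$. The function $\Psi_k$ is continuous on $\overline X$ by dominated convergence, and $|\Psi_k|\le C(W(c_{-1})+W(c_0))$. By \eqref{eq:c2}, the region $\min(\tau_{-1},\tau_0)>T$ contributes $O(T^{2s-2})$. After a continuous cut-off in $\min(\tau_{-1},\tau_0)$, the integrand has compact support and we can pass to the limit.
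\end{proof}

We also record which features of $P$ matter. Let $\C=\{(p,q,\tau)\,;\,p\ne q,\ 0<\tau<\infty\}$, and let $P^{[i]}$ be the law of $(c_0,\dots,c_i)$ restricted to $\C^{i+1}$. If $P_\eps\to P$, then $P_\eps^{[i]}\to P^{[i]}$ vaguely on $\C^{i+1}$.

\begin{lemma}\label{lem:runs}
If $P,P'\in\BB$ and $P^{[i]}=P'^{[i]}$ for all $i\ge0$, then $\E_P=\E_{P'}$.
\end{lemma}
\begin{proof}
In the $k$-th term of \eqref{eq:J}, the times $\tau_0,\dots,\tau_{k-1}$ are finite. We split this term according to whether $\tau_{-1}$ and $\tau_k$ are finite. If $k=0$ and both are infinite, then $x=y$ and there is no contribution to $\E_P$. In all other cases, the integrand depends only on the finite crossings among $c_{-1},\dots,c_k$. Writing $\one_{\tau=\infty}=1-\one_{\tau<\infty}$ expresses their law in terms of the $\sigma$-finite measures $P^{[i]}$.
\end{proof}

\subsection{Control of the boundary terms}

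The next proposition is the key estimate. It holds uniformly over all wall laws.

\begin{proposition}\label{prop:key}
\begin{enumerate}[(a)]
\item There exists $s'\in(0,s)$ such that $\int|\vphi|\d m_\eps\le C\|\vphi\|_{H^{s'}}$ for all $\vphi\in H^{s'}(\Omega)$.
\item If $0\le e_\eps\le C$ and $\|e_\eps\|_{L^2}\le C\eps^s$, then $\int e_\eps\d m_\eps\to0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: a superposition of segments.} In \eqref{eq:J} we have $|x-p|\le C(1+a)W(c_{-1})$. For fixed $\omega$, the average of $|p-y|$ with respect to the probability \eqref{eq:tele} is at most $CW(c_0)$. Let $\Phi(p,v)$ be the conditional expectation of $W(c_{-1})+W(c_0)$, given that the chord $c_{-1}$ arrives at $(p,v)\in\Sigma_+$. Set
$$\d\pi=\eps^{1-2s}\,\Phi\,F(v)|v\cdot n|\d v\d S\qquad\mbox{on }\Sigma_+ .$$
Both $c_{-1}$ and $c_0$ have law $\mu_\eps$; this is where \eqref{eq:wall} is used. Hence \eqref{eq:c2} and reversal invariance give
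\begin{equation}\label{eq:pi}
0\le\Phi\le4,\qquad\pi\{p\in A\}\le C\,S(A).
\end{equation}
Put $a=\nu(v)t$ and use $(1+a)e^{-a}\le2e^{-a/2}$. We find $m_\eps\le Cm$, where
$$m(A)=\int\pi(\d p\d v)\int_0^{t_*}e^{-\sigma_0t/2}\,\one_A(p-\eps tv)\d t$$
and $t_*(p,v)$ is the first positive time at which $p-\eps tv\in\dO$. The mass of $m$ is bounded. With $x=p-\eps tv$, Santal\'o's formula gives
\begin{equation}\label{eq:dens}
\d\pi\d t\le4\,\eps^{-2s}F(v)\d x\d v .
\end{equation}

{\it Step 2: the Frostman bound.} Let $B_r$ be any ball of radius $r\le1$, and let $V\ge r$. By \eqref{eq:dens}, the velocities with $\eps|v|>V$ contribute at most $Cr^NV^{-2s}$ to $m(B_r)$. If $\eps|v|\le V$ and $p-\eps tv\in B_r$, then $p$ lies in the concentric ball of radius $r+Vt$. By \eqref{eq:pi}, these velocities contribute at most $CV^{N-1}$. Choosing $V=r^{N/(N-1+2s)}$, we get
\begin{equation}\label{eq:frost}
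m(B_r)\le Cr^\beta ,
\end{equation}
with $\beta$ as in \eqref{eq:beta}. The bound is trivial for $r>1$.

{\it Step 3: proof of (a).} This is the classical trace inequality for Frostman measures (see \cite{AH}); we recall the argument. Since $\beta>N-2s$, we can choose $s'\in(0,s)$ with $\beta>N-2s'$. Let $G_t$ denote the Bessel kernel of order $t$. By extension, any $\vphi\in H^{s'}(\Omega)$ is the restriction of some $G_{s'}*\vphi_0$ with $\|\vphi_0\|_{L^2}\le C\|\vphi\|_{H^{s'}}$. By the $TT^*$ argument and Schur's test, the squared norm of $G_{s'}*:L^2(\RR^N)\to L^2(m)$ is at most $\sup G_{2s'}*m$. This supremum is bounded by \eqref{eq:frost}, because $G_{2s'}(z)\le C|z|^{2s'-N}$.

{\it Step 4: proof of (b).} By Chebyshev's inequality, it suffices to prove that $m(Z)\to0$ whenever $Z=Z_\eps\subset\Omega$ satisfies $|Z|=O(\eps^{2s})$. In this step, the constants may depend on $\sup_\eps\eps^{-2s}|Z_\eps|$. Let
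$$a_\eps(z)=\eps^{-N}(1+|z|/\eps)^{-N-2s}.$$
For $\zeta>0$, we split $Z$ into a dense part $Z'=Z\cap\{a_\eps*\one_Z>\zeta\}$ and a sparse part $Z''=Z\setminus Z'$.

Summing \eqref{eq:frost} over dyadic annuli gives $a_\eps*m\le C\eps^{\beta-N}$. Hence
\begin{equation}\label{eq:dense}
m(Z')\le\zeta^{-1}\int_Za_\eps*m\d x\le C\zeta^{-1}\eps^{2s+\beta-N}\longrightarrow0 .
\end{equation}

For the sparse part, the Cauchy--Schwarz inequality with respect to $\pi$ gives
$$m(Z'')^2\le C\int\d\pi\int_0^{t_*}\!\!\int_0^\infty e^{-\sigma_0(t+t')/2}\,\one_{Z''}(p-\eps tv)\,\one_Z(p-\eps tv-\eps t'v)\d t'\d t .$$
Let $\eta\in(0,1)$. The times $t'\notin[\eta,1/\eta]$ contribute at most $C\eta$. For $t'\in[\eta,1/\eta]$, we have
$$\int F(v)\,\one_Z(x-\eps t'v)\d v\le C_\eta\,(a_\eps*\one_Z)(x).$$
Using \eqref{eq:dens} and the definition of $Z''$, we obtain
$$m(Z'')^2\le C\eta+C_\eta\,\eps^{-2s}\int_{Z''}a_\eps*\one_Z\d x\le C\eta+C_\eta\,\zeta .$$
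Together with \eqref{eq:dense}, this gives $\limsup m(Z)^2\le C\eta+C_\eta\zeta$. We let $\zeta\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Derivation of the asymptotic equation}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The first assertion is Lemma \ref{lem:compact}(a). Assume now that $P_\eps\to P$.

{\it Convergence of the resolvents.} Along a subsequence, $u_\eps$ converges to some $\rho$, weakly in $H^s(\Omega)$ and strongly in $H^{s'}(\Omega)$. By Lemmas \ref{lem:apriori} and \ref{lem:ueps}, $h^\eps\to\rho$ strongly in $H$. We pass to the limit in \eqref{eq:weak}.

The remainder $\mathcal R_\eps$ tends to $0$ by \eqref{eq:rest} and Proposition \ref{prop:key}(b). The double integral converges to $\E_0(\rho,\psi)$. Indeed, $(u_\eps(x)-u_\eps(y))|x-y|^{-N/2-s}$ converges weakly in $L^2(\Omega\times\Omega)$, and the remaining factor converges strongly by \eqref{eq:F1}.

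Let $\mathcal I_\eps(u)=\int u(x)(\psi(x)-\psi(y))\d J_{P_\eps}$ and $\vphi\in C^\infty(\bO)$. Proposition \ref{prop:key}(a) and Lemma \ref{lem:compact}(b) give
$$|\mathcal I_\eps(u_\eps)-\mathcal I_\eps(\vphi)|\le C_\psi\|u_\eps-\vphi\|_{H^{s'}},\qquad\mathcal I_\eps(\vphi)\to(\E_P-\E_0)(\vphi,\psi).$$
We let $\vphi\to\rho$ in $H^s(\Omega)$ and use Proposition \ref{prop:form}. This shows that $\mathcal I_\eps(u_\eps)\to(\E_P-\E_0)(\rho,\psi)$. Thus
$$\int_\Omega\rho\,\psi\d x+\E_P(\rho,\psi)=\int_\Omega(\Pi g)\,\psi\d x$$
for all $\psi\in C^\infty(\bO)$, and by density for all $\psi\in H^s(\Omega)$. This determines $\rho$, so no extraction was needed. The resolvents are contractions and bounded functions are dense in $H$. We conclude that
\begin{equation}\label{eq:res}
(1-\A_\eps)^{-1}g\longrightarrow(1+A_P)^{-1}\Pi g\qquad\mbox{for all }g\in H .
\end{equation}

{\it Convergence of the semigroups.} We use the Trotter--Kato theorem in the form of \cite[Theorem 1.6.1]{EK}: contraction semigroups converge, uniformly on bounded time intervals, if each element of a core of the limiting generator is a graph limit of elements in the domains of the approximating generators.

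For $u\in D(A_P)$, let $h_\eps=(1-\A_\eps)^{-1}(1+A_P)u$. By \eqref{eq:res}, we have $h_\eps\to u$ and $\A_\eps h_\eps\to-A_Pu$. Hence $e^{t\A_\eps}\rho_{in}\to e^{-tA_P}\rho_{in}$ for all $\rho_{in}\in L^2(\Omega)$, uniformly on bounded time intervals.

It remains to treat data $g$ with $\Pi g=0$. The space $C_c^\infty(\Omega\times\RR^N)$ is a core for the bounded operator $L$, and on it $\eps B+L\to L$ whatever the walls. The same theorem gives $e^{T(\eps B+L)}g\to e^{TL}g$ for each $T>0$. By contractivity and \eqref{eq:gap},
$$\limsup_{\eps\to0}\ \sup_{t\ge T\eps^{2s}}\|e^{t\A_\eps}g\|\le\|e^{TL}g\|\le e^{-\sigma_0T}\|g\| .$$
Since $T$ is arbitrary, $e^{t\A_\eps}g\to0$ uniformly on $[t_0,\infty)$ for every $t_0>0$. This proves Proposition \ref{prop:main}, and hence Theorem \ref{thm:conv}.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Let $P^*$ be the image of $P$ under the time reversal $(p_i,\tau_i)_i\mapsto(p_{1-i},\tau_{-i})_i$. By shift invariance, $J_{P^*}$ is the image of $J_P$ under $(x,y)\mapsto(y,x)$. Lemma \ref{lem:flight}(c) with $\vphi=u\psi$ then gives
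\begin{equation}\label{eq:adj}
\E_{P^*}(u,\psi)=\E_P(\psi,u).
\end{equation}

\subsection{Realization of a generalized billiard by a wall}

\begin{proposition}\label{prop:real}
To each $P\in\BB$ one can associate a deterministic invertible wall law $R[P]$, reciprocal if $P=P^*$, in such a way that $(\eps,R[P^{(\eps)}])$ converges to $A_P$ as $\eps\to0$.
\end{proposition}

We use the following form of Rokhlin's theorem \cite{Rok}. Let $\xi$ be a Borel map from a standard Borel space with a finite measure $\mathbf m$ to a standard Borel space $\Xi$. Suppose that almost all conditional measures given $\xi$ are non-atomic. Then there is a function $U$ such that $(\xi,U)$ is an isomorphism, modulo null sets, onto $\Xi\times[0,1]$ with the product of $\xi_\#\mathbf m$ and Lebesgue measure.

\begin{proof}[Proof of Proposition \ref{prop:real}]
We construct $R[P]$ in three steps and then pass to the limit.

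{\it Step 1: matching the speeds.} To a crossing we assign the speed $r=\nu_0\ell/\tau$. In these variables, $\d\mu_0=\gamma r^{-2s}\d r\d\Lambda$, whereas $\d\mu_F=F(r\theta)r^N\d r\d\Lambda$. By \eqref{eq:F}, we can fix $r_0>0$ such that
$$\gamma\int_{r_0}^\infty t^{-2s}\d t\le\frac12\inf_\theta\int_0^\infty F(t\theta)\,t^N\d t .$$
For $r\ge r_0$, define $H_\theta(r)$ by
$$\int_{H_\theta(r)}^\infty F(t\theta)\,t^N\d t=\gamma\int_r^\infty t^{-2s}\d t .$$
Then $H_{-\theta}=H_\theta$, and $H_\theta(r)/r\to1$ as $r\to\infty$, uniformly in $\theta$. The map $(p,\theta,r)\mapsto(p,H_\theta(r)\theta)$ sends the restriction of $\mu_0$ to $\{r>r_0\}$ onto the restriction of $\mu_F$ to $\{|v|>H_\theta(r_0)\}$. We call the remaining elements of $\Sigma_-$ slow. Their speeds are bounded, and their flux is at least $c>0$ at every point of $\dO$.

{\it Step 2: a wall with memory.} A \emph{string} is a finite or infinite sequence in $\Sigma_-$ in which each chord starts where the previous one ends. Let $Y$ be the space of strings with one marked element. We define a finite measure $\mathbf y$ on $Y$ as a sum of two parts.

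For the first part, restrict $P$ to $\{r(c_0)>r_0\}$. Keep the maximal block of consecutive crossings with $r>r_0$ that contains $c_0$, mark $c_0$, and change the speeds as in Step 1. The second part consists of the strings reduced to one slow element, distributed according to $\mu_F$. Under $\mathbf y$, the marked element has law $\mu_F$.

Let $Y_{\rm first}$ and $Y_{\rm last}$ be the sets on which the marked element is the first, respectively the last, of its string. Since $P$ is shift-invariant, advancing the mark is a measure-preserving bijection from $Y\setminus Y_{\rm last}$ onto $Y\setminus Y_{\rm first}$. Under $\mu_F$, the initial and final points of a chord have the same law. By subtraction, the final point on $Y_{\rm last}$ and the initial point on $Y_{\rm first}$ have the same law $b(p)\d S(p)$. The slow strings ensure that $b\ge c$.

Now consider the following Markov chain on $Y$. If the mark is not last, advance it. Otherwise, if the string ends at $p$, draw a new marked string from $\mathbf y$ conditioned on $Y_{\rm first}$ and on the initial point $p$. This chain preserves $\mathbf y$. Let $\mathbf M'$ be the law of its two-sided stationary version. The marked elements $(p_i,v_i)_{i\in\ZZ}$ form a stationary sequence of consecutive chords with marginal $\mu_F$.

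At each boundary point, the flux of particles with $|v|>V$ is at most $CV^{1-2s}$. Since $b\ge c$, we get
\begin{equation}\label{eq:glue}
\mathbf M'\{\mbox{a new string starts at index }1,\ |v_0|>V,\ |v_1|>V\}\le CV^{2-4s}.
\end{equation}

{\it Step 3: storing the memory in the speed.} Let $\mathsf T$ be the shift on $\mathcal W=Y^\ZZ\times[0,1]^\ZZ$, equipped with the product of $\mathbf M'$ and Lebesgue measure. On $\Sigma_-$, define
$$\xi(p,v)=\big(p,\ v/|v|,\ \lfloor|v|^2\rfloor\big).$$
On $\mathcal W$, define $\xi'=\xi(p_0,v_0)$. The two maps have the same law, and both have non-atomic conditional measures. Applying Rokhlin's theorem to each of them, we get a measure-preserving isomorphism $\Theta:\mathcal W\to(\Sigma_-,\mu_F)$ with $\xi\circ\Theta=\xi'$.

The map $\mathsf U=\Theta\mathsf T\Theta^{-1}$ is invertible and preserves $\mu_F$. Moreover,
\begin{equation}\label{eq:same}
(\xi\circ\mathsf U^i)_{i\in\ZZ}\mbox{ under }\mu_F\mbox{ has the same law as }(\xi(p_i,v_i))_{i\in\ZZ}\mbox{ under }\mathbf M' .
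\end{equation}
The final point $q$ of a chord depends only on $(p,\theta)$, so $\mathsf U(p,v)$ has the form $(q,v')$. We define $R[P]_q(v,\cdot)=\delta_{v'}$. Condition \eqref{eq:wall} holds because $\mathsf U$ preserves $\mu_F$.

Suppose that $P=P^*$. Then $\mathbf y$ and $\mathbf M'$ are invariant under time reversal. Denote time reversal by $\iota$, both on $\mathcal W$ and on $\Sigma_-$, where $\iota(p,v)=(q,-v)$. We construct $\Theta$ as above on the set where $v_0/|v_0|$ lies in a fixed open hemisphere, and we extend it by $\Theta=\iota\Theta\iota$. Since $\iota\mathsf T\iota=\mathsf T^{-1}$, we get $\iota\mathsf U\iota=\mathsf U^{-1}$. This means that $R[P]$ is reciprocal.

{\it Step 4: the limit.} We apply the construction to $P^{(\eps)}$, and we let $P_\eps$ be the measure \eqref{eq:Peps} for the wall $R[P^{(\eps)}]$. Let $G$ be continuous with compact support in $\C^{i+1}$. On this support, all the speeds exceed $\delta/\eps$ for some $\delta>0$, and $\eps^{1-2s}\mu_F\{|v|>\delta/\eps\}\le C_\delta$. Hence multiplying the times $\tau$ by factors that tend uniformly to $1$ changes the integral of $G$ by $o(1)$.

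At these speeds, $\nu(v)/\nu_0\to1$, and two speeds with the same value of $\lfloor|v|^2\rfloor$ have a ratio that tends to $1$. So \eqref{eq:same} gives
$$\int G\d P_\eps^{[i]}=\eps^{1-2s}\int G\Big(\big(p_l,\,p_{l+1},\,\tfrac{\nu_0\ell_l}{\eps|v_l|}\big)_{0\le l\le i}\Big)\d\mathbf M'+o(1).$$
By \eqref{eq:glue}, the event that a new string starts at one of the indices $1,\dots,i$ contributes $O(\eps^{1-2s}\eps^{4s-2})=o(1)$.

Outside this event, and for small $\eps$, the chords are $i+1$ consecutive crossings under $P^{(\eps)}$, with speeds $H_\theta(r)=(1+o(1))r$. By the definition of $P^{(\eps)}$, we have $r=\nu_0\ell/(\eps\tau)$, where $\tau$ is the corresponding time under $P$, and the factor $\eps^{2s-1}$ in $P^{(\eps)}$ cancels $\eps^{1-2s}$. Therefore $\int G\d P_\eps^{[i]}\to\int G\d P^{[i]}$.

By Lemma \ref{lem:runs}, every limit point $P'$ of $(P_\eps)$ satisfies $A_{P'}=A_P$. Proposition \ref{prop:main} completes the proof.
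\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Part (i) follows from Theorem \ref{thm:conv} and Proposition \ref{prop:real}. If $P$ is homogeneous, then $R[P^{(\eps)}]=R[P]$ does not depend on $\eps$. This proves one implication in (ii).

Conversely, suppose that $(\eps,R)$ converges to $A$ for a fixed wall $R$, and let $P$ be a limit point of $(P_\eps)$. By \eqref{eq:Peps}, we have $P_{\eps/\lambda}=(P_\eps)^{(\lambda)}$. Thus $P^{(\lambda)}$ is also a limit point, and $A_{P^{(\lambda)}}=A$ for every $\lambda$. Consider the set
$$\BB_A=\{P'\in\BB\,;\,\E_{P'^{(\lambda)}}=\E_P\mbox{ for all }\lambda>0\}.$$
It is nonempty and convex, and it is compact by Lemma \ref{lem:compact}. It is invariant under the maps $P'\mapsto P'^{(\lambda)}$, which are affine and continuous and commute with each other. By the Markov--Kakutani theorem, these maps have a common fixed point in $\BB_A$. This is a homogeneous generalized billiard with operator $A$.

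For (iii), the walls of Proposition \ref{prop:real} are deterministic and invertible. If the walls are reciprocal, then $P_\eps=P_\eps^*$. So the limit points satisfy $P=P^*$, and $\E_P$ is symmetric by \eqref{eq:adj}. Conversely, if $\E_P$ is symmetric, then $\frac12(P+P^*)$ has the same form. It is invariant under time reversal, and it is homogeneous if $P$ is. We apply Proposition \ref{prop:real} to it.
\end{proof}

\section{Identification of the asymptotic equations}\label{sec:which}

\subsection{The classical walls}

\begin{proposition}\label{prop:markov}
Let $R$ be a wall law and let $R^\infty$ be a sub-Markov kernel. Assume that, for a.e. $(x,w)\in\Sigma_+$ and all $\delta>0$, the law of $w'=\eps v'$ under $R_x(w/\eps,\d v')$ converges to $R^\infty_x(w,\d w')$ in total variation on $\{|w'|>\delta\}$. Then $(\eps,R)$ converges to $A_P$, where $P^{[i]}$ is the law of $i+1$ consecutive chords of the chain with kernel $R^\infty$ started from $\gamma|w|^{-N-2s}|w\cdot n|\d w\d S$, and $\tau=\nu_0\ell/|w|$.
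\end{proposition}
\begin{proof}
We use the variables $(p_l,w_l)$ with $w_l=\eps v_l$, and restrict to $|w_l|>\delta$ for $0\le l\le i$. For $i=0$, the law under $\eps^{1-2s}\mathbf M$ converges in total variation by \eqref{eq:F}. The same holds for every $i$ by induction and dominated convergence. Indeed, the law of each $(p_l,w_l)$ is bounded by $C|w|^{-N-2s}|w\cdot n|\d w\d S$, so the exceptional null set in the hypothesis plays no role. This identifies $P^{[i]}$ for every limit point $P$ of $(P_\eps)$. We conclude by Lemma \ref{lem:runs} and Proposition \ref{prop:main}.
\end{proof}

For bounce-back, $R^\infty=R$. For Maxwell's law with accommodation coefficient $a(x)$, the kernel $R^\infty$ is $1-a(x)$ times specular reflection.

For diffusive reflection, $R^\infty=0$, so that $P^{[1]}=0$. Let us check that
\begin{equation}\label{eq:isdiff}
P\in\BB\ \mbox{ and }\ P^{[1]}=0\quad\Longrightarrow\quad\E_P=\E_\dif .
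\end{equation}
When $P^{[1]}=0$, no two consecutive times are finite. Off the diagonal, $J_P$ is then the sum of $K$, its transpose, and the law of $(p,q)$ under $e^{-\tau}\mu_0$. In particular it is symmetric. Write $U(t)=u(p+t\theta)$ and $\Psi(t)=\psi(p+t\theta)$, and set
$$\Delta(t,t')=(U(t)-U(t'))(\Psi(t)-\Psi(t')).$$
By \eqref{eq:mu0} and \eqref{eq:K}, $\E_P(u,\psi)$ is the integral against $\frac12\kappa\Gamma(2s-1)\Lambda$ of
$$s(2s-1)\int_0^\ell\!\!\int_0^\ell\frac{\Delta(t,t')}{|t-t'|^{1+2s}}\d t\d t'+(2s-1)\int_0^\ell\Big[\frac{\Delta(t,0)}{t^{2s}}+\frac{\Delta(t,\ell)}{(\ell-t)^{2s}}\Big]\d t+\frac{\Delta(0,\ell)}{\ell^{2s-1}} .$$
We express the differences as integrals of derivatives. For $t<t'$, the coefficients of $U'(t)\Psi'(t')$ in these three terms are
\begin{gather*}
(t'-t)^{1-2s}-t'^{\,1-2s}-(\ell-t)^{1-2s}+\ell^{1-2s},\\
t'^{\,1-2s}+(\ell-t)^{1-2s}-2\ell^{1-2s},\qquad\mbox{and}\qquad\ell^{1-2s}.
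\end{gather*}
Their sum is $|t-t'|^{1-2s}$, and the case $t>t'$ is symmetric. Santal\'o's formula now gives \eqref{eq:CMP}.

\subsection{Proof of Theorem \ref{thm:which}}

Let $\d J_0=\kappa\Gamma(2s+1)|x-y|^{-N-2s}\one_{[x,y]\subset\Omega}\d x\d y$. If $u,\psi\in C^\infty(\bO)$ have disjoint supports, then
$$\E_P(u,\psi)=-\int u(x)\psi(y)\d(J_0+J_P).$$
Hence $A_P$ determines $J_P$ off the diagonal. Note also that
\begin{equation}\label{eq:diag}
J_P\{x=y\in\Omega\}=0,
\end{equation}
because $y\in\Omega$ forces $\tau_k<\infty$, and then $y$ is an injective function of $b$.

\begin{proof}[Proof of (i)]
If $P^{[1]}\ne0$, then the term $k=0$ in \eqref{eq:J} gives positive mass to $\Omega\times\Omega$, and this mass lies off the diagonal by \eqref{eq:diag}. If $P^{[1]}=0$, then $J_P(\Omega\times\Omega)=0$. With \eqref{eq:isdiff}, we see that $A_P=A_\dif$ if and only if $P^{[1]}=0$. By Proposition \ref{prop:main}, $(\eps,R)$ therefore converges to $A_\dif$ if and only if all the limit points of $(P_\eps)$ satisfy $P^{[1]}=0$.

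Suppose that $\mathcal F_R(V)=o(V^{1-2s})$. On a compact subset of $\C^2$, both speeds exceed $\delta/\eps$ for some $\delta>0$. Its $P_\eps^{[1]}$-measure is thus at most $\eps^{1-2s}\mathcal F_R(\delta/\eps)$, which tends to $0$. So $P^{[1]}=0$ for all limit points.

Conversely, suppose that $\mathcal F_R(V_j)\ge\delta V_j^{1-2s}$ for some $\delta>0$ and $V_j\to\infty$. Take $\eps_j=1/V_j$. The compact set $\{\tau_0,\tau_1\le\sigma_1\,{\rm diam}\,\Omega\}$ has $P_{\eps_j}$-measure at least $\delta$. Any limit point of $(P_{\eps_j})$ then has $P^{[1]}\ne0$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Theorem \ref{thm:conv}, it suffices to show that neither operator is of the form $A_P$.

{\it The regional fractional Laplacian.} Suppose that, off the diagonal, $J_0+J_P$ is the measure $c_0|x-y|^{-N-2s}\d x\d y$ on $\Omega\times\Omega$, with $c_0>0$. Let $B_0$ be a ball whose closure lies in $\Omega$, and let $d(x,\theta)$ be the distance from $x$ to $\dO$ in the direction $\theta$. By Lemma \ref{lem:flight}(a), (d),
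\begin{align*}
J_P(B_0\times\bO)&=\kappa\Gamma(2s)\int_{B_0}\int_{|\theta|=1}d(x,\theta)^{-2s}\d\theta\d x\\
&=\kappa\Gamma(2s+1)\int_{B_0}\int_{\{y\in\RR^N;\,[x,y]\not\subset\Omega\}}\frac{\d y\d x}{|x-y|^{N+2s}} .
\end{align*}
This is finite. Looking at $B_0\times B_0$, we deduce that $c_0=\kappa\Gamma(2s+1)$. By \eqref{eq:diag}, $J_P(B_0\times\bO)$ is then equal to the last integral with $y$ restricted to $\Omega$. This is strictly smaller, a contradiction.

{\it The problem of Dipierro, Ros-Oton and Valdinoci.} Suppose that $J_0+J_P\ge c_0\,\mathsf k_\Omega\d x\d y$ off the diagonal, with $c_0>0$. Let $r$ and $\eta$ be small. Since $N\ge2$, we can choose $x_1,x_2\in\dO$ with $|x_1-x_2|=10r$. Set
$$D_i=\{x\in\Omega\,;\,|x-x_i|<r,\ {\rm dist}(x,\dO)<\eta r\},\qquad i=1,2 .$$
The volume of $D_i$ is comparable to $\eta r^N$.

We first recall the logarithmic lower bound for $\mathsf k_\Omega$ (see \cite[Proposition 2.1]{AFR}). Let $(x,y)\in D_1\times D_2$ and $\eta r\le t\le r$. There is a ball of radius $ct$ whose points are at distance at least $ct$ from $\Omega$ and at most $Ct$ from $x$. On this ball, the denominator in \eqref{eq:DRV} is at most $Ct^{-2s}$, so the ball contributes at least $cr^{-N-2s}$ to $\mathsf k_\Omega(x,y)$. Taking $t$ in a geometric progression gives $c\log(1/\eta)$ disjoint balls. Hence
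\begin{equation}\label{eq:low}
(J_0+J_P)(D_1\times D_2)\ge c\,c_0\,\eta^2\log(1/\eta)\,r^{N-2s}.
\end{equation}

We now bound the same quantity from above. Clearly $J_0(D_1\times D_2)\le C\eta^2r^{N-2s}$. A flight from $D_1$ to $D_2$ that touches the wall satisfies one of three conditions: $|x-p|\ge r$, or $|y-q|\ge r$, or else $k\ge1$ and $|p-x_1|<2r$. By Lemma \ref{lem:flight}(b), the third case has mass at most $Cr^{N-1}$.

For $x\in D_1$, inequality \eqref{eq:C1a} applied to the point of $\dO$ nearest to $x$ gives
$$|(x-p)\cdot n(p)|\le\eta r+C|x-p|^{1+\alpha}.$$
By \eqref{eq:K}, the first case has mass at most
$$C\int_{D_1}\int_{|x-p|\ge r}\frac{\eta r+|x-p|^{1+\alpha}}{|x-p|^{N+2s}}\d S(p)\d x\le C\,(\eta^2+r^\alpha)\,r^{N-2s}.$$
The second case is bounded in the same way. Comparing with \eqref{eq:low}, we find
$$c_0\,\eta^2\log(1/\eta)\le C\,(\eta^2+r^\alpha+r^{2s-1}).$$
Letting $r\to0$ and then $\eta\to0$ gives a contradiction.
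\end{proof}

\begin{remark}\label{rem:nolimit}
A fixed wall need not have a limit. Let $I=\bigcup_{j\ge1}[j!,\,2\cdot j!]$. Reflect the particles with $|v|\in I$ by bounce-back, and re-emit the others diffusively, with density proportional to $\one_{|v'|\notin I}F(v')|v'\cdot n|$. This is a wall law. For $\eps_j=1/(j!\sqrt j)$, we have $\eps_j^{1-2s}\mathcal F_R(\delta/\eps_j)\to0$ for every $\delta>0$. The proof of (i) shows that $(\eps_j,R)$ converges to $A_\dif$. However, $\mathcal F_R(j!)\ge c\,(j!)^{1-2s}$, so by Theorem \ref{thm:which}(i) the whole family does not converge.
\end{remark}

\end{document}
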